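\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question*}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hG}{\widehat G}

\title{Hamilton cycles in the Gilbert model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Bollob\'as, Krivelevich, M\"uller and Walters showed that, as the
radius in the Gilbert model grows, with high probability the first
2-connected graph is already Hamiltonian. We give a short proof that treats
all dimensions $d\ge2$ and all norms at once, and assumes no earlier result
about random geometric graphs.
\end{abstract}

\section{Introduction}

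Fix a dimension $d\ge2$ and a norm $\|\cdot\|$ on $\R^d$. In the
\emph{Gilbert model} one takes a Poisson process of density one in the cube
$S=[0,n^{1/d}]^d$ and forms a graph $G_{n,r}$ on its points by joining $x$
to $y$ when $\|x-y\|\le r$. Keeping the points fixed, we write $\cH(\Pi)$
for the least $r$ at which $G_{n,r}$ has a given increasing property $\Pi$.
An event holds \emph{with high probability} (whp) if its probability is
$1-o(1)$ as $n\to\infty$.

For the $p$-norms with $1<p\le\infty$, Penrose~\cite{Pen99} showed that whp
the graph becomes $\kappa$-connected at the moment its minimum degree
reaches $\kappa$, for each fixed $\kappa$. Every Hamiltonian graph is
2-connected, and he asked~\cite{Penbook} whether these two properties also
arrive together. They do.

\begin{theorem}\label{t:main}
For every $d\ge2$ and every norm on $\R^d$, whp
\[
\cH(\text{2-connected})=\cH(\text{Hamiltonian}).
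\]
\end{theorem}

For the $p$-norms, $1\le p\le\infty$, this is the main result of Balogh,
Bollob\'as, Krivelevich, M\"uller and Walters~\cite[Theorems 1 and
2]{BBKMW}. Our purpose is to prove it more simply. The extension to other
norms takes no extra work.

The sharp threshold for Hamiltonicity in the plane was found by D\'iaz,
Mitsche and P\'erez~\cite{DMP}. Penrose's question was then answered
independently by Balogh, Bollob\'as and Walters, by Krivelevich and
M\"uller~\cite{KM}, and by P\'erez-Gim\'enez and Wormald~\cite{PW}. This
work was published as~\cite{BBKMW} and~\cite{MPW}, and was extended to
rainbow cycles in~\cite{BBPP}. These proofs share a plan, which we keep,
together with the vocabulary of~\cite{BBKMW}. One cuts $S$ into small cells
and finds a large connected ``sea'' of cells containing many points. The
vertices out of reach of the sea form small cliques, and 2-connectivity
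gives a way into and out of each clique.

We avoid the three laborious parts of this plan.

First, the earlier proofs show that the sea is \emph{locally} connected
around each clique, so that a path through the clique can be led back to
the cell where it began; see \cite[Lemmas 9, 10 and 15]{BBKMW},
\cite[property (P5)]{KM}, \cite[Lemma 6]{PW} and \cite[Lemma 12]{BBPP}.
This turns out to be unnecessary. We regard each such path as a new edge
between two cells of the sea, use every old edge once or twice so as to make
all degrees even, and follow an Euler circuit. This way of correcting
parities comes from the Chinese postman problem~\cite{EJ}.

Second, we construct the sea without topology or case analysis. In a large
box of cells, most slices parallel to a side consist of well-populated
cells, and slices in different directions meet. This is a form of the
familiar observation that a small set of vertices in a grid misses a whole
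row and a whole column.

Third, a single count deals with the interior of $S$ and with all its faces.
The count adapts the planar argument with extreme cells in \cite[Lemma
5]{BBKMW} (see also~\cite{KM,PW}). As in~\cite{KM}, we apply it to sets of
bounded diameter that need not be connected. It replaces the volume
inequality of Penrose used in~\cite{BBKMW} in higher dimensions. We do not
need Penrose's threshold theorems either, since crude bounds on the radius
are enough.

\section{Proof of Theorem~\ref{t:main}}

There are five stages. The first sets up the tessellation, and the second
contains all the probability. In the third we find the sea and show that
what lies beyond its reach is very small. In the fourth we cover the
vertices outside the sea by paths, and in the fifth we link these paths into
a Hamilton cycle.

Throughout, $n$ is large, $r=\cH(\text{2-connected})$ and $G=G_{n,r}$. It
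suffices to show that $G$ is Hamiltonian whp. Multiplying the norm by a
constant only rescales $r$, so we may assume that, for some integer $a$,
\begin{equation}\label{e:norm}
\|x\|_\infty\le\|x\|\le a\|x\|_\infty\qquad\text{for all }x\in\R^d.
\end{equation}

\subsection*{Stage 1: The cells}

A \emph{face} $\Phi$ of $S$ is obtained by fixing some of the coordinates,
each at $0$ or at $n^{1/d}$. We count $S$ itself as a face. Let $k_\Phi$ be
the dimension of $\Phi$. Let $C_\Phi$ be the cone of vectors pointing from
$\Phi$ into $S$: those $b$ with $b_i\ge0$ for each coordinate fixed at $0$,
and $b_i\le0$ for each coordinate fixed at $n^{1/d}$. Write $\theta_\Phi>0$
for the volume of $\{b\in C_\Phi:\|b\|\le1\}$, and let $r_0$ be the least
positive number such that
\begin{equation}\label{e:r0}
\theta_\Phi r_0^d\ge\frac{k_\Phi}{d}\log n\qquad\text{for every face }\Phi.
\end{equation}
Thus $r_0^d$ is a constant multiple of $\log n$; in the Euclidean plane,
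$\pi r_0^2=\log n$. (For such face-by-face descriptions of the connectivity
threshold, see~\cite{PY}.)

For a positive integer $t$, put $c=at$ and
\[
U_\Phi=\theta_\Phi(c+2a)^d,\qquad
K_{\Phi,i}=\{b\in\Z^d\cap C_\Phi:\ \|b\|\le c,\ b_i\ne0\}.
\]
As $t\to\infty$, both $U_\Phi$ and $|K_{\Phi,i}|$ are
$\theta_\Phi c^d+o(t^d)$. We may therefore fix $t$ so that
\begin{equation}\label{e:t}
|K_{\Phi,i}|+t^d>U_\Phi\qquad\text{for all $\Phi$ and $i$.}
\end{equation}
Fix an integer $U$ larger than $c$ and than every $U_\Phi$, and set
\[
D=4aU+2,\qquad L=2(U^dD+c)+1,\qquad M=3(2c+1)^d+2.
\]
None of these constants depends on $n$.

Let $m=\lceil(c+2a)n^{1/d}/r_0\rceil$, and cut $S$ into $m^d$ cubical
\emph{cells} of side
\[
s=n^{1/d}/m=(1+o(1))\,r_0/(c+2a).
\]
We identify the cells with the elements of $\{1,\dots,m\}^d$, and measure
distances between cells in these coordinates. Let $\hG$ be the graph in
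which distinct cells $u$ and $v$ are \emph{adjacent} if $\|u-v\|\le c$.
By~\eqref{e:norm}, cells at $\ell_\infty$ distance at most $t$ are equal or
adjacent, and adjacent cells are at $\ell_\infty$ distance at most $c$.

\subsection*{Stage 2: The nonfull cells and the radius}

A cell is \emph{full} if it has $M$ or more points of the process. A
\emph{window} is an $L\times\dots\times L$ block of cells. Since $m>L$, a
window cannot touch two opposite facets of $S$. Its \emph{type} is the face
in which all the facets that it touches intersect, or $S$ if it touches
none.

\begin{lemma}\label{l:window}
Whp, for every face $\Phi$, each window of type $\Phi$ has at most $U_\Phi$
nonfull cells.
\end{lemma}

\begin{proof}
Fix $\Phi$, and write $j=\lfloor U_\Phi\rfloor+1=(1+\delta)U_\Phi$, where
$\delta>0$ is a constant. Cells are nonfull independently, each with
probability at most $Ms^{dM}e^{-s^d}=e^{-(1+o(1))s^d}$. Hence $j$ given
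cells are all nonfull with probability at most
$\exp(-(1+\delta+o(1))\theta_\Phi r_0^d)$. By~\eqref{e:r0}, the number of
windows of type $\Phi$ is at most
$m^{k_\Phi}\le n^{k_\Phi/d}\le\exp(\theta_\Phi r_0^d)$, and each contains
$O(1)$ sets of $j$ cells. The union bound gives the result.
\end{proof}

\begin{lemma}\label{l:radius}
Whp $(c+a)s<r\le2aUs$.
\end{lemma}

\begin{proof}
Put $\rho=(c+a)s$, so that $(\rho+1)^d\le(1-\eps)r_0^d$ for some constant
$\eps>0$. Take a face $\Phi$ giving equality in~\eqref{e:r0}, and let
$k=k_\Phi\ge1$. For $x\in\Phi$, let $R_x$ be the part of $S$ within distance
$\rho+1$ of $x$. Since $S\subseteq x+C_\Phi$, the volume of $R_x$ is at most
$(1-\eps)(k/d)\log n$. The part of $S$ within distance $1$ of $x$ has volume
at least $a^{-d}$. So, with probability at least $a^{-d}n^{-(1-\eps)k/d}$,
the set $R_x$ contains exactly one vertex and this vertex is within distance
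$1$ of $x$. Such a vertex is isolated in $G_{n,\rho}$. Letting $x$ run over
a grid of spacing $2\rho+3$ in $\Phi$ gives $n^{k/d-o(1)}$ disjoint sets
$R_x$. By independence,
\begin{equation}\label{e:isolated}
\mathbb P(r\le\rho)\le\exp\bigl(-n^{\eps k/d-o(1)}\bigr)=o(1).
\end{equation}

For the upper bound, assume the conclusion of Lemma~\ref{l:window}. Every
$U\times\dots\times U$ block lies in a window and has more than $U$ cells,
so it contains a full cell. It therefore still contains a vertex after any
one vertex is deleted. In $G_{n,2aUs}$, two vertices are joined if they lie
in the same block, or in blocks differing by a unit shift. Hence this graph
is 2-connected.
\end{proof}

The remaining stages are deterministic, and we assume the conclusions of
both lemmas. In particular, by~\eqref{e:norm}:
\begin{itemize}
\item[(A)] two vertices in equal or adjacent cells are joined in $G$;
\item[(B)] the ends of an edge of $G$ lie in cells at $\ell_\infty$ distance
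at most $2aU+1=D/2$.
\end{itemize}

\subsection*{Stage 3: The sea and the far cells}

\begin{lemma}\label{l:sea}
The subgraph of $\hG$ induced by the full cells has a component that
contains all but at most $U^d$ cells of every window.
\end{lemma}

\begin{proof}
A \emph{slice} of a window $W$ in direction $i$ consists of the cells of $W$
with a given $i$th coordinate. Slices are connected in $\hG$. Call a slice
\emph{clean} if all its cells are full, and let $W^*$ be the union of the
clean slices of $W$.

In each direction, at most $U$ of the $L$ slices are not clean. This leaves
at most $U$ values for each coordinate of a cell of $W\setminus W^*$, so
$|W\setminus W^*|\le U^d$. There are clean slices in each of the $d\ge2$
directions, and any two slices in different directions meet, so $W^*$ is
connected. Finally, two windows differing by a unit shift have $L-1>U$
parallel slices in common, and one of these is clean. It follows that all
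the sets $W^*$ lie in the same component.
\end{proof}

Call this component the \emph{sea}. A cell outside the sea is \emph{close}
if it is adjacent to a cell of the sea, and \emph{far} otherwise. Close
cells are nonfull, because the sea is a component. Link two far cells if
their $\ell_\infty$ distance is at most $D$, and call the resulting
components \emph{clusters}.

\begin{lemma}\label{l:far}
Every cluster has $\ell_\infty$ diameter less than $t$. Consequently, the
vertices in a cluster form a clique of $G$.
\end{lemma}

\begin{proof}
Let $F$ be a cluster, and let $\partial F$ be the set of cells outside $F$
that are adjacent to a cell of $F$. A cell of $\partial F$ is not in the
sea, since it has a far neighbor, and is not far, since $c\le D$. So it is
close, and hence nonfull.

Pick $u\in F$ and a window $W$ containing every cell within $\ell_\infty$
distance $U^dD+c$ of $u$. All of $F$ is within $\ell_\infty$ distance $U^dD$
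of $u$, since otherwise a chain of links starting at $u$ would give $U^d+1$
far cells in $W$, contrary to Lemma~\ref{l:sea}. Thus $W$ contains every
cell within $\ell_\infty$ distance $c$ of $F$. If $\Phi$ is the type of $W$,
then Lemma~\ref{l:window} gives $|\partial F|\le U_\Phi$. Moreover,
\begin{equation}\label{e:inside}
v+b\in\{1,\dots,m\}^d\qquad
\text{whenever $v\in F$, $b\in\Z^d\cap C_\Phi$ and $\|b\|\le c$.}
\end{equation}
Indeed, if $v_i+b_i<1$, then $b_i<0$ and $v_i\le c$. The latter means that
$W$ touches the facet where the $i$th coordinate is $0$, which forces
$b_i\ge0$. The case $v_i+b_i>m$ is symmetric.

Suppose that $F$ has diameter at least $t$. After permuting and reversing
the axes, which preserves \eqref{e:norm} and~\eqref{e:t}, we may assume that
the diameter is attained in the first coordinate and that
$C_\Phi\supseteq[0,\infty)^d$. Choose $x,y,z\in F$ with $x_1$ minimal, $y_1$
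maximal and $z_2$ maximal. As $y_1-x_1\ge t$, there is a set $J$ of $t$
consecutive integers with $z_1\in J\subseteq[x_1,y_1]$. Consider
\begin{align*}
X&=\{x+b:\ b\in K_{\Phi,1},\ b_1<0\},\\
Y&=\{y+b:\ b\in K_{\Phi,1},\ b_1>0\},\\
Z&=J\times\{z_2+1,\dots,z_2+t\}\times\dots\times\{z_d+1,\dots,z_d+t\}.
\end{align*}
These sets consist of cells, by~\eqref{e:inside}; for $Z$, apply it to
$z+(t,\dots,t)$. Their cells are adjacent to $x$, $y$ and $z$ respectively,
and lie outside $F$ by the choice of $x$, $y$ and $z$. The three sets are
disjoint, since the first coordinate is less than $x_1$ on $X$, greater than
$y_1$ on $Y$, and in $[x_1,y_1]$ on $Z$. Hence, by~\eqref{e:t},
\[
|\partial F|\ge|X|+|Y|+|Z|=|K_{\Phi,1}|+t^d>U_\Phi,
\]
a contradiction. So the diameter is less than $t$. In particular the cells
of $F$ are pairwise adjacent, and the second assertion follows from~(A).
\end{proof}

\subsection*{Stage 4: Covering the vertices outside the sea}

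We allow a path to consist of one vertex, which then counts as both of its
ends.

\begin{lemma}\label{l:paths}
The vertices outside the sea can be covered by vertex disjoint paths of $G$
so that no path ends in a far cell, each cell contains at most four ends,
and at most two vertices are used from each cell of the sea.
\end{lemma}

\begin{proof}
Let $F$ be a cluster whose set $V$ of vertices is nonempty. We claim that
$G$ has a path whose interior is exactly $V$. If $|V|=1$, this holds because
$G$ has minimum degree at least two. If $|V|\ge2$, then there are two
disjoint edges from $V$ to its complement: otherwise all such edges would
share a vertex, and this would be a cutvertex of $G$. By Lemma~\ref{l:far},
we can connect these two edges by a path through all of $V$. This proves the
claim.

Take one such path for each cluster $F$ that contains a vertex. By~(B), its
ends lie in cells outside $F$ but within $\ell_\infty$ distance $D/2$ of
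$F$. Distinct clusters are more than $D$ apart, so these cells are not far,
and no cell contains ends of two different paths. Thus the paths are
disjoint, cover the vertices in far cells, and use at most two vertices from
any other cell. To finish, in each close cell take one path through the
vertices not yet used, if there are any.
\end{proof}

\subsection*{Stage 5: Linking the paths by an Euler circuit}

Take the paths given by Lemma~\ref{l:paths}. To each end of each path $P$
assign a cell of the sea that is equal or adjacent to the cell containing
that end. Let $e_P$ be a new edge, possibly a loop, between the two cells
assigned to $P$. Since the sea is connected, it also contains a path
$\gamma_P$ of $\hG$ between these two cells. It does not matter how long the
paths $\gamma_P$ are, or how much they overlap.

Define a multigraph $H$ on the cells of the sea. It has all the edges $e_P$.
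In addition, for each edge of $\hG$ within the sea, it has one copy if that
edge lies on an odd number of the paths $\gamma_P$, and two copies
otherwise. Then $H$ is connected. Modulo $2$, it is the sum of the closed
walks $\gamma_P+e_P$, so all its degrees are even. Hence $H$ has an Euler
circuit.

A cell $u$ of the sea is equal or adjacent to at most $(2c+1)^d$ cells. Each
of these contributes at most six to the degree of $u$ in $H$: two through
copies of an edge of $\hG$, and four through ends of paths. So the circuit
visits $u$ at least once and at most $3(2c+1)^d=M-2$ times. At least $M-2$
vertices in $u$ lie on none of the paths $P$. Partition all such vertices
into nonempty groups, one for each visit.

Now go once round the circuit. At each visit to a cell, list the vertices of
the corresponding group. On crossing an edge $e_P$, list the vertices of $P$
in the matching direction. The resulting cyclic list contains every vertex
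of $G$ exactly once. Two consecutive vertices are either consecutive on some
path $P$ or lie in equal or adjacent cells, so by~(A) they are joined in
$G$. The list is therefore a Hamilton cycle, and Theorem~\ref{t:main} is
proved.\qed

\section{Closing remarks and an open question}

Theorem~\ref{t:main} also holds for $n$ independent uniform points in $S$,
and only Stage~2 needs checking. If $j$ given cells are all nonfull, then
together they contain fewer than $jM$ points. For fixed $j$ this has
probability $e^{-(1+o(1))js^d}$, which is what Lemma~\ref{l:window}
requires. The bound~\eqref{e:isolated} remains $o(1)$ when we condition the
Poisson process to have exactly $n$ points, since that event has probability
of order $n^{-1/2}$.

The paper~\cite{BBKMW} contains a separate theorem on the $k$-nearest
neighbor model, which we have not considered here.

Finally, our proof uses 2-connectivity directly and never compares it with
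minimum degree two. Penrose's theorem supplies that comparison for the
$p$-norms with $p>1$, but, as is pointed out in~\cite{BBPP}, it does not
cover $p=1$. We do not know the answer to the following.

\begin{question*}
Is it true that, for every $d\ge2$ and every norm, whp $G_{n,r}$ becomes
Hamiltonian as soon as its minimum degree is at least two?
\end{question*}

\end{document}
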